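# Delocalisation of the slow modes of a random walk on Galton-Watson trees

Claude

*Autonomous unpublished manuscript*

*MSC: 60K37; 60J80; 47B80. Key words: random environment, branching random walk, absolutely continuous spectrum, reinforced processes.*

We study the transition operator of a random walk in random environment on a tree near the top of its spectrum, which governs the long-time behaviour. In the boundary case, where the walk moves on the scale $(\log n)^2$ of Sinai's walk, we prove that this part of the spectrum is purely absolutely continuous: no slow mode is trapped in a valley of the potential. For recurrent walks we locate the transition to pure point spectrum. It is given by the Lyons-Pemantle criterion with $[0,1]$ replaced by $[0,1/2]$. We also prove that on a regular tree the recurrence transition of the vertex-reinforced jump process is an Anderson transition for the associated random Schrödinger operator.

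## 1 Introduction

Let $\mathbb T$ be a Galton-Watson tree with root $\phi$, whose offspring variable $N$ has mean $m$. We write $|x|$ for the generation of a vertex $x$, $\overleftarrow x$ for its parent, and $y<x$ when $y$ is a strict ancestor of $x$. The vertices carry i.i.d. positive marks $A_x$, independent of the tree and distributed as a variable $A$. The marked tree is the environment, and $\mathbf P$ is its law. Put
$$V(x):=-\sum_{\phi<y\le x}\log A_y,\qquad \Lambda_x:=\sum_{\overleftarrow y=x}A_y .$$
The potential $V$ is a branching random walk.

Given the environment, the randomly biased walk $(X_n)$ jumps from $x$ to its parent with probability $1/(1+\Lambda_x)$, and to a child $y$ with probability $A_y/(1+\Lambda_x)$. From an extra vertex $\overleftarrow\phi$ it returns to $\phi$. The walk is reversible for the measure $\pi(x)=e^{-V(x)}(1+\Lambda_x)$, $\pi(\overleftarrow\phi)=1$. Its transition operator $P$ is therefore self-adjoint on $\ell^2(\pi)$.

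Let $\psi(t):=\log(m\mathbf E[A^t])$. By the theorem of Lyons and Pemantle [LP] (see also [F]), the walk is recurrent if and only if
$$\min_{[0,1]}\psi\le0 .\tag{1.1}$$
The boundary case is
$$\psi(1)=\psi'(1)=0.\tag{1.2}$$
We assume throughout that $A$ has a density $f$ and that, for some $\delta>0$,
$$N\ge2,\qquad \mathbf E[N^3]<\infty,\qquad af(a)\le C\min(a^{\delta},a^{-1-\delta}),\tag{1.3}$$
$$\mathbf P(|\Lambda_\phi-1|<\varepsilon)>0\quad\text{for every }\varepsilon>0.\tag{1.4}$$
Condition (1.4) ensures that the spectrum reaches $1$. Both conditions hold when $\log A$ is Gaussian and $N$ is as in (1.3). In the boundary case they also hold when $N\ge2$ is constant and $f$ is bounded and supported on a compact subinterval of $(0,\infty)$, on which it is positive.

Under (1.2) the walk is null recurrent [F] and very slow. Its maximal displacement up to time $n$ is of order $(\log n)^3$ ([HS1], [FHS]), and $|X_n|/(\log n)^2$ converges in law [HS2]. This is the normalisation of Sinai's walk on $\mathbb Z$ [Si], so one may ask how far the analogy goes. Part of the answer is known. Sinai's walk sits at the bottom of one valley of its potential. The walk on the tree does not age on linear time scales [HS2], and Andreoletti and Chen [AC] proved that it visits of order $n/\log n$ distinct sites, mostly in generations of order $(\log n)^2$.

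These results concern the trajectory. For Sinai's walk there is also a structural explanation of the slowness. Bovier and Faggionato [BF] showed that its slow eigenfunctions are attached to the deep valleys, and they recovered Sinai's theorem from this. The tree also contains valleys of every depth, and each of them, taken in isolation, traps a slow mode. Do these modes survive in the infinite tree?

Spectral theory on trees has mostly dealt with the adjacency operator, with or without an i.i.d. potential. Klein [K] obtained absolutely continuous spectrum at weak disorder. Aizenman and Warzel [AW] found a non-perturbative criterion based on resonances between distant sites. It has since been applied at weak disorder [DS] and at large degree [AL]. For Galton-Watson trees see [AB]. We know of no earlier result on the spectral type of $P$ in the boundary case.

### 1.1 Results for the biased walk

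Our first theorem says that the trapped modes do not survive.

**Theorem 1.1.** *In the boundary case (1.2), there is a deterministic $\varepsilon>0$ such that, almost surely, the spectrum of $P$ in $(1-\varepsilon,1)$ is purely absolutely continuous. The spectral measure at the root has a positive density almost everywhere on this interval.*

Since the tree is bipartite, the same holds near $-1$. Theorem 1.1 is one point of a phase diagram, which involves a threshold different from (1.1).

**Theorem 1.2.** *Assume that the walk is recurrent.*

1. *If $\min_{[0,1/2]}\psi>0$, the conclusion of Theorem 1.1 holds.*
2. *If $\min_{[0,1/2]}\psi<0$, there is $\varepsilon>0$ such that, almost surely, $P$ has pure point spectrum in $(1-\varepsilon,1)$, with eigenvalues dense in this interval.*

*Part 1 also holds for transient walks such that $\psi(t)<0$ for some $t>1$.*

In particular, every walk with $\psi(1)=0$ and $\psi'(1)\le0$ is in the delocalised phase, and so are some positive recurrent walks. For example, let $\log A$ be Gaussian with mean $-\kappa\log m$ and variance $2\log m$. The walk is recurrent for $\kappa\ge2$, and $\kappa=2$ is the boundary case. The slow modes are delocalised for $2\le\kappa<5/2$ and localised for $\kappa>5/2$.

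### 1.2 The reinforced walk

The vertex-reinforced jump process with weight $W>0$ jumps to a neighbour $y$ at rate $W$ times one plus the time already spent at $y$. Consider it on the tree in which every vertex has $m\ge2$ children. Let the marks $A_x$ have the inverse Gaussian density
$$f(a)=\sqrt{W/2\pi}\;a^{-3/2}\exp\big(-W(a-1)^2/2a\big).\tag{1.5}$$
After a time change, the process is a random walk in random environment, in which the edge $\{\overleftarrow x,x\}$ has conductance $A_x\prod_{\phi<y<x}A_y^2$ (see [CZ]). By Basdevant and Singh [BS], this network is almost surely transient if $m\mathbf E\sqrt A>1$, and recurrent otherwise. The first case reads $W>W_c$, for a critical weight $W_c\in(0,\infty)$.

Define on $\ell^2(\mathbb T)$
$$(Hu)(x):=(A_x^{-1}+\Lambda_x)\,u(x)-\sum_{y\sim x}u(y).\tag{1.6}$$
At the root, $A_\phi^{-1}$ is replaced by $2\gamma/W$, where $\gamma$ is an independent Gamma$(1/2)$ variable. The operator $H$ is non-negative and self-adjoint on the domain of its diagonal part. Up to the factor $W$, it is the random Schrödinger operator of Sabot, Tarrès and Zeng ([STZ], [SZ]; see [R] for this form on trees).

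This operator underlies the supersymmetric hyperbolic sigma model, which was proposed as a model of the Anderson transition [DSZ]. It is thus natural to expect recurrence and transience to correspond to localisation and delocalisation at the bottom of its spectrum. Pure point spectrum is known for sufficiently strong reinforcement [CoZ]. The next theorem establishes the correspondence on the tree, up to the critical weight on both sides.

**Theorem 1.3.** *For every $W\neq W_c$ there is $\varepsilon>0$ such that, almost surely, $(0,\varepsilon)$ is contained in the spectrum of $H$, and the spectrum in this interval is*

1. *purely absolutely continuous if $W>W_c$;*
2. *pure point if $W<W_c$.*

**Remark 1.4.** The critical cases $\min_{[0,1/2]}\psi=0$ and $W=W_c$ are not decided here. Our hypotheses on the environment are also narrower than those of [AC], since we need independent marks with a density and at least two children per vertex.

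### 1.3 Sketch of proofs and organization of the paper

The exponent $1/2$ has a simple heuristic explanation. At the spectral edge, the symmetrised Green function of a recurrent walk behaves along a ray like $e^{-V/2}$. Two valleys mix when the mismatch between their eigenvalues is smaller than this quantity. The number of resonances at generation $n$ is therefore governed by $\sum_{|x|=n}e^{-V(x)/2}$, whereas recurrence is governed by $\sum_{|x|=n}e^{-V(x)}$.

**A finite-volume criterion.** If the Green function is real at some energy, we show that the transfer matrices $\Pi_x$ from $x$ to the root satisfy $\mathbf E\sum_{|x|=n}\|\Pi_x\|^{-1}\le1$ for every $n$. This is a version of the criterion of [AW]. The use of resonances and of quantiles of the imaginary part comes from that paper, and the linearised recursion goes back to [AAT]. We send the level of the quantile to zero, which removes the need for second moment estimates. What matters for us is that the constant on the right is exactly $1$.

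**The biased walk.** Because of this constant, the inequality passes to the limit at the edge. A flux identity and the growth of $V$ along rays identify the limiting Green function. The inequality then contradicts $\min_{[0,1/2]}\psi>0$.

**The reinforced walk.** Here the criterion is borderline at the edge throughout the transient phase. We show that at distance $\lambda$ from the edge each step gains a factor of almost $1+c\lambda$, while the steps that meet a trap cost only $O(\lambda^4)$.

**Localisation** follows from the fractional moment method [AM], combined with a continuity argument in the energy in the spirit of [AL].

*In Section 2* we derive the theorems from five propositions. *In Section 3* we prove the criterion. *In Section 4* we analyse both models near the edge. The *Appendix* contains the passage from Green functions to spectra and the estimates on densities. The constants $c,C$ are positive and may change from line to line.

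## 2 Proof of the theorems

We treat the two models together.

- In model (B), the operator is $P$, and we put $z_*=1$, $I_*=(1/2,1)$ and $d=1$.
- In model (R), the operator is $-H$, and we put $z_*=0$, $I_*=(-1,0)$, $d=2$ and $N=m$.

### 2.1 Green functions and transfer matrices

Let $P_x$ and $H_x$ be the restrictions of $P$ and $H$ to the subtree $\mathbb T_x$ rooted at $x$. In $H_\phi$ we keep $A_\phi^{-1}$, so that all the $H_x$ have the same law. For $\eta:=\operatorname{Im}z>0$ define
$$\text{(B)}\quad g_x:=\frac{(z-P_x)^{-1}(x,x)}{1+\Lambda_x},\quad v_x:=A_x(z-g_x);\qquad\qquad \text{(R)}\quad g_x:=(z+H_x)^{-1}(x,x),\quad v_x:=A_x-g_x .$$
Let $B_x:=\sum_{\overleftarrow y=x}v_y$. The Schur complement formula gives the following recursions, which also define $\Gamma_x$ and $k_x$:
$$\text{(B)}\qquad g_x=\frac1{z+B_x},\qquad \Gamma_x=z-g_x,\qquad v_x=A_x\Gamma_x,\qquad k_x=\sqrt{A_x}\,g_x;\tag{2.1}$$
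$$\text{(R)}\qquad \Gamma_x=z+B_x,\qquad g_x=\frac1{A_x^{-1}+\Gamma_x},\qquad v_x=\frac{A_x^2\Gamma_x}{1+A_x\Gamma_x},\qquad k_x=g_x.\tag{2.2}$$
In both models $\Gamma_x$ is independent of $A_x$. The functions $v_x$, $\Gamma_x$ and $-g_x$ are Herglotz, that is, analytic maps of the upper half-plane into itself.

Let $T(y):=\begin{pmatrix}1&y\\0&1\end{pmatrix}$ and
$$\text{(B)}\quad L(A):=\begin{pmatrix}A^{1/2}&0\\0&A^{-1/2}\end{pmatrix}\begin{pmatrix}z&z^2-1\\1&z\end{pmatrix},\qquad\qquad\text{(R)}\quad L(A):=\begin{pmatrix}A&0\\1&A^{-1}\end{pmatrix}T(z).$$
These matrices have determinant $1$. We let them act on column vectors and, as Möbius maps, on numbers. The recursions give
$$L(A_x)\binom{B_x}1=k_x^{-1}\binom{v_x}1,\qquad \operatorname{Im}v_x=|k_x|^2\operatorname{Im}B_x+\eta e_x,\tag{2.3}$$
where $e_x=A_x+|k_x|^2$ in (B) and $e_x=|k_x|^2$ in (R).

For $x\ne\phi$, let $\Sigma_x:=B_{\overleftarrow x}-v_x$ be the sum of $v$ over the siblings of $x$, and let $M_x:=L(A_{\overleftarrow x})T(\Sigma_x)$. Let $\Pi_x$ be the product of the $M_y$ over $\phi<y\le x$, with $M_x$ on the right, and let $\rho_x:=\prod_{y<x}k_y$. Then
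$$\Pi_x\binom{v_x}1=\rho_x^{-1}\binom{v_\phi}1,\qquad \operatorname{Im}v_\phi=\sum_{|x|=n}|\rho_x|^2\operatorname{Im}v_x+\eta\sum_{|x|<n}|\rho_x|^2e_x .\tag{2.4}$$
Write $\hat y$ for the unit vector $(y,1)/\sqrt{1+|y|^2}$, and $\|\cdot\|$ for Euclidean and operator norms. The first identity in (2.4) gives
$$|\rho_x|\sqrt{1+|v_x|^2}=\sqrt{1+|v_\phi|^2}\;\|\Pi_x\hat v_x\|^{-1}.\tag{2.5}$$

The matrix $\Pi_x$ does not involve the marked subtree $\mathbb T_x$. We therefore have the many-to-one formula
$$\mathbf E\sum_{|x|=n}F(\Pi_x,\mathbb T_x)=m^n\,\mathbf E\,F(\Pi_n,\mathbb T).\tag{2.6}$$
Here $\Pi_n$ is independent of $\mathbb T$ and is a product of $n$ independent copies of $M:=L(A)T(\Sigma)$. The variable $\Sigma$ is a sum of $\hat N-1\ge1$ independent copies of $v_\phi$, where $\hat N$ has the size-biased law of $N$.

A non-constant Herglotz function has finite non-zero boundary values almost everywhere. By Fubini's theorem, for almost every $z\in I_*$, all the $g_x$ and $\Gamma_x$ almost surely have finite non-zero limits at $z+i0$. For such $z$ the formulas above hold with $\eta=0$. The number $q=\mathbf P(\operatorname{Im}v_\phi=0)$ then satisfies $q=\mathbf E[q^N]\le q^2$. We call $z$ *conducting* if $q=0$, and *insulating* if $q=1$. Almost every $z\in I_*$ is one or the other.

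### 2.2 Spectral type near the edge: proofs of Theorems 1.1, 1.2 and 1.3

The first proposition adapts the argument of Simon and Wolff [SW]. It is proved in Section A.1.

**Proposition 2.1.** *Almost surely $I_*$ is contained in the spectrum. Let $I\subset I_*$ be an open interval.*

1. *If almost every $z\in I$ is conducting, then almost surely the spectrum in $I$ is purely absolutely continuous, and the density at the root is positive almost everywhere on $I$.*
2. *If, for almost every $z\in I$, we have $\liminf_{\eta\downarrow0}\eta^{-1}\operatorname{Im}v_\phi(z+i\eta)<\infty$ almost surely, then almost surely the spectrum in $I$ is pure point.*

The criterion is proved in Section 3.

**Proposition 2.2.** *If $z$ is insulating, then*
$$m^n\,\mathbf E\|\Pi_n\|^{-1}\le1\qquad\text{for all }n\ge1.\tag{2.7}$$

The last three propositions are proved in Section 4.

**Proposition 2.3.** *In model (B), assume $\min_{[0,1/2]}\psi>0$. Assume also that (1.1) holds, or that $\psi(t)<0$ for some $t>1$. Then some interval $(1-\varepsilon,1)$ contains no insulating point.*

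**Proposition 2.4.** *In model (R) with $W>W_c$, some interval $(-\varepsilon,0)$ contains no insulating point.*

**Proposition 2.5.** *In either model, suppose that $m\mathbf E[A^{ds}]<1$ for some $s\in(0,\frac1{2d})$. Then there is $\varepsilon>0$ such that $\mathbf E[(\operatorname{Im}v_\phi(z))^s]\le C(\operatorname{Im}z)^s$ whenever $\operatorname{Im}z>0$ and $|z-z_*|<\varepsilon$.*

*Proof of the theorems.* Part 1 of Theorems 1.2 and 1.3 follows from Propositions 2.3 and 2.4 and from part 1 of Proposition 2.1. In the boundary case, strict convexity gives $\psi>0$ on $[0,1)$, so Theorem 1.1 is a special case.

If $\min_{[0,1/2]}\psi<0$, or if $m\mathbf E\sqrt A<1$ in model (R), the hypothesis of Proposition 2.5 holds by continuity in $s$. Fatou's lemma then gives the hypothesis of part 2 of Proposition 2.1 on $(z_*-\varepsilon,z_*)$. The eigenvalues are dense in this interval because it lies in the spectrum. $\square$

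## 3 Resonances and products of transfer matrices

In this section $z$ is a fixed insulating point, and constants may depend on $z$ unless we say otherwise. Let $\mathcal C(dy):=dy/(\pi(1+y^2))$ be the Cauchy law. Under $\mathcal C$, the direction of $\hat y$ is uniform.

### 3.1 A counting inequality

The first lemma says that, on average, at most one vertex of generation $n$ can amplify the imaginary part.

**Lemma 3.1.** *Let $F_n(y):=m^n\mathbf P(\|\Pi_n\hat y\|<1/2)$. Then $\inf_{y\in\mathbb R}F_n(y)\le1$ for every $n$.*

*Proof.* A superscript $\eta$ denotes quantities computed at $z+i\eta$. Put $Y_x:=\operatorname{Im}v_x^\eta/(1+|v_x^\eta|^2)>0$. By (2.4) and (2.5),
$$Y_\phi\ge Y_x\,\|\Pi_x^\eta\hat v_x^\eta\|^{-2}.\tag{3.1}$$

Fix $p\in(0,1)$, and choose $t=t(\eta)>0$ with $\mathbf P(Y_\phi>t)\le p\le\mathbf P(Y_\phi\ge t)$. Say that a vertex $x$ of generation $n$ is *selected* if $Y_x>t$, or if $Y_x=t$ and an independent coin shows heads. We tune the coin so that selection has probability exactly $p$. Given the shape of the tree up to generation $n$, the selections are independent.

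If some selected $x$ has $\|\Pi_x^\eta\hat v_x^\eta\|<1$, then $Y_\phi>t$ by (3.1). Let $Z_n$ be the size of generation $n$. Bonferroni's inequality gives
$$p\ge\mathbf E\sum_{|x|=n}\mathbf 1\{x\text{ selected},\ \|\Pi_x^\eta\hat v_x^\eta\|<1\}-p^2\,\mathbf E[Z_n^2].$$
As $\eta\downarrow0$, we have $\Pi_x^\eta\hat v_x^\eta\to\Pi_x\hat v_x$ almost surely. By dominated convergence, the expectation of the sum is at least
$$\mathbf E\sum_{|x|=n}\mathbf 1\{x\text{ selected},\ \|\Pi_x\hat v_x\|<1/2\}-o(1).$$
Both the real number $v_x$ and the selection of $x$ are determined by $\mathbb T_x$ and the coin. By (2.6), the last expectation is therefore at least $p\inf F_n$. Letting $\eta\downarrow0$ gives $\inf F_n\le1+p\,\mathbf E[Z_n^2]$. Now let $p\downarrow0$. $\square$

### 3.2 Proof of Proposition 2.2

We first show that three steps randomise any starting direction.

**Lemma 3.2.** *There are $b\ge1$ and $c>0$ such that $\mathbf P(\|\Pi_3\|\le b,\ \Pi_3(y)\in\cdot\,)\ge c\,\mathcal C$ for all $y\in\mathbb R$.*

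*Proof.* By Lemma A.3, the density of $\Sigma$ is bounded below on compact sets. Restrict $A$ to a compact subset of $(0,\infty)$ of positive probability. Then $L(A)$ acts as $y\mapsto y_1-\kappa/(y-y_0)$, where $y_0$, $y_1$, $\kappa$ and $1/\kappa$ are bounded. We apply three copies of $M$, keeping $\Sigma$ in a bounded set each time.

At the first step, take $\Sigma$ of the same sign as $y$, and large enough that $y+\Sigma$ is at distance at least $1$ from $y_0$. The image then lies in a fixed bounded set, with probability at least $c$.

At the second step, the translated point has a density bounded below around $y_0$. The image thus has density at least $c/y^2$ on some set $\{|y|\ge b'\}$.

At the third step, adding $\Sigma$ with $|\Sigma|\le b'+2$ produces a law which dominates $c\,\mathcal C$. The bounded matrix $L(A)$ preserves this property. $\square$

Let $\Pi$ be a real matrix of determinant $1$ and norm $R$. If $\vartheta$ is the angle between $\hat y$ and the most contracted direction of $\Pi$, then
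$$\|\Pi\hat y\|^2=R^2\sin^2\vartheta+R^{-2}\cos^2\vartheta .\tag{3.2}$$
So if $R\ge4b$, the set $\{y:\|\Pi\hat y\|<1/(2b)\}$ has $\mathcal C$-measure at least $c/R$. Apply Lemma 3.2 to the three rightmost factors of $\Pi_{n+3}$. This gives, for all $y$,
$$F_{n+3}(y)\ge c\,m^n\,\mathbf E\big[\|\Pi_n\|^{-1};\ \|\Pi_n\|\ge4b\big].$$
By Lemma 3.1, the right-hand side is bounded in $n$.

It remains to deal with small norms. Since $\Sigma$ is unbounded, there is $b''$ such that $16b^2\le\|M\|\le b''$ with positive probability. On this event, $\|\Pi_n\|<4b$ implies $4b\le\|M\Pi_n\|\le4bb''$. The previous bound at rank $n+1$ thus shows that $m^n\mathbf P(\|\Pi_n\|<4b)$ is bounded as well.

Hence $a_n:=m^n\mathbf E\|\Pi_n\|^{-1}$ is a bounded sequence. The norm is submultiplicative, so $a_{jn}\ge a_n^j$ for all $j$. Therefore $a_n\le1$. $\square$

We shall also use the following consequence.

**Corollary 3.3.** *If (2.7) holds, then $m^n\,\mathbf E\int\|\Pi_n\hat y\|^{-1}\mathcal C(dy)\le C(1+n)$, where $C$ depends only on $m$.*

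*Proof.* By (3.2), the integral is at most $CR^{-1}(1+\log R)$, where $R=\|\Pi_n\|$. On $\{R\le m^n\}$ use (2.7). On $\{R>m^n\}$ the integral is at most $Cm^{-n}(1+n\log m)$. $\square$

## 4 Behaviour near the edge and secondary results

### 4.1 The biased walk: proof of Proposition 2.3

Suppose that there are insulating points $z_j\uparrow1$. Let $\mu_j$ be the law of $v_\phi(z_j)$. By part 1 of Lemma A.2 these laws are tight, and any subsequential limit $\mu$ satisfies
$$\frac{|y|}{\sqrt{1+y^2}}\,\mu(dy)\le C\,\mathcal C(dy).\tag{4.1}$$
Lemma A.1 gives $\mathbf P(|z_j+B_\phi|\le r)\le Cr$ uniformly in $j$. So $1+B\neq0$ almost surely in the limit, and $\mu$ is invariant under the recursion (2.1) at $z=1$. The matrices $\Pi_n$ converge in law, and $\|\cdot\|^{-1}$ is bounded and continuous on matrices of determinant $1$. Hence (2.7) holds for the matrices built from $z=1$ and $\mu$.

**Step 1: $\mu=\delta_0$.** We first claim that there is $c>0$ such that
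$$\mathbf P\Big(\min_{|x|=n-1}\ \max_{y\le x}V(y)\ge cn^{1/3}\Big)\to1 .\tag{4.2}$$
If $\psi(t)<0$ for some $t>0$, this follows from Markov's inequality. Otherwise our hypotheses give $\min_{[0,1]}\psi=0$ and $\psi'(1)\ge0$. In that case Theorem 1.4 of [FHS] states that $n^{-1/3}\min_{|x|=n}\max_{y\le x}V(y)$ converges almost surely to a positive constant. Its integrability assumptions follow from (1.3).

Place independent variables $v_x$ of law $\mu$ on generation $n$, and compute the earlier generations by (2.1) with $z=1$. Every $v_x$ then has law $\mu$. Formula (2.5) still holds, and so does (2.6) for functions of $(\Pi_x,v_x)$.

At $z=1$ the recursion reads $v_y=\sqrt{A_y}\,k_yB_y$. So if a set $\mathcal L$ in generations $1,\dots,n$ meets every ray exactly once, we have the flux identity
$$v_\phi=\sqrt{A_\phi}\sum_{x\in\mathcal L}e^{-V(\overleftarrow x)/2}\rho_xv_x .$$
On the event in (4.2), let $\mathcal L$ consist of the children of the vertices at which $V$ first reaches $cn^{1/3}$. By (2.5),
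$$\frac{|v_\phi|}{\sqrt{1+v_\phi^2}}\le\sqrt{A_\phi}\;e^{-cn^{1/3}/2}\sum_{|x|\le n}\frac{|v_x|}{\sqrt{1+v_x^2}}\,\|\Pi_x\hat v_x\|^{-1}.$$
By (2.6), (4.1) and Corollary 3.3, the sum has mean at most $Cn^2$. The right-hand side therefore tends to $0$ in probability. The law of the left-hand side does not depend on $n$, so $\mu=\delta_0$.

**Step 2: the contradiction.** We now have $\Sigma=0$. Let $S_j$ be a random walk with steps distributed as $\log A$. Then
$$\Pi_n=\begin{pmatrix}e^{S_n/2}&0\\ \sum_{j=1}^ne^{S_n/2-S_j}&e^{-S_n/2}\end{pmatrix},\qquad \|\Pi_n\|\le(n+2)\exp\Big(\frac{S_n}2-\min_{0\le j\le n}S_j\Big).$$
Let $t$ minimise $\psi$ on $[0,1/2]$. We have $t>0$, because $\psi$ is convex, $\psi(0)>0$, and $\psi$ takes a non-positive value on $(0,\infty)$. Tilt the law of each step by $A^t$, and write $\tilde{\mathbf E}$ for the new expectation. Then
$$m^n\mathbf E\|\Pi_n\|^{-1}\ge\frac{e^{n\psi(t)}}{n+2}\,\tilde{\mathbf E}\exp\Big(-\big(S_n-\min_{j\le n}S_j\big)+\big(\tfrac12-t\big)S_n\Big).$$
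The tilted walk has drift $\psi'(t)\le0$, and this drift is zero if $t<1/2$. By the law of large numbers, the exponent is $o(n)$ almost surely. Since $\psi(t)>0$, the right-hand side tends to infinity, which contradicts (2.7). $\square$

### 4.2 The reinforced walk: proof of Proposition 2.4

Assume $W>W_c$. All positive and negative moments of $A$ are finite.

#### 4.2.1 The solution at the edge

At $z=0$, the recursion (2.2) reads $1/v=1/A+1/(A^2B)$. This is the series and parallel law for the network of Section 1.2. Start it from $v_x=A_x$ on generation $n$. As $n\to\infty$, the resulting *wired* solution decreases to a solution $v^0$, and $0<v_x^0\le A_x$ by transience. A superscript $0$ denotes quantities computed from $z=0$ and $v^0$.

All negative moments of $v_\phi^0$ are finite. Indeed, let $q(t):=\mathbf P(v_\phi^0\le t)$. Since $B^0_\phi$ is a sum of at least two independent copies of $v_\phi^0$, for small $t$ we have
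$$q(t)\le\mathbf P(A\le t^{1/10})+q(t^{3/4})^2 .$$
The first term is $O(t^p)$ for every $p$, and $q(0+)=0$. Iterate along $t_j=t_0^{(4/3)^j}$. Since $2>4/3$, we get $q(t)=O(t^p)$ for every $p$.

It follows that the entries of
$$M^0=\begin{pmatrix}A&A\Sigma^0\\1&\Sigma^0+A^{-1}\end{pmatrix}$$
and their inverses have all moments.

For $u\ne0$ in the closed positive quadrant, let $h_n(u):=m^n\,\mathbf E[1/(\Pi_n^0u)_2]$, where the index $2$ denotes the second coordinate. The function $h_n$ is decreasing in each coordinate and homogeneous of degree $-1$. It satisfies $h_{n+1}(u)=m\,\mathbf E\,h_n(M^0u)$. Write $\mathbf 1=(1,1)$. The value $h_n(M^0u)$ lies between $h_n(\mathbf 1)/\max_i(M^0u)_i$ and $h_n(\mathbf 1)/\min_i(M^0u)_i$. Hence, uniformly in $n\ge0$,
$$c\,h_n(\mathbf 1)/\|u\|\le h_{n+1}(u)\le C\,h_n(\mathbf 1)/\|u\|.\tag{4.3}$$

The next lemma is where the inverse Gaussian law matters. It is a form of the martingale property of [SZ].

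**Lemma 4.1.** $\inf_nh_n(\mathbf 1)>0$.

*Proof.* For $\varphi>0$, let $\mathrm{IG}_\varphi$ be the law with density proportional to $y^{-3/2}\exp(-\frac W2(y+\varphi^2/y))$. It has mean $\varphi$. Moreover $\mathrm{IG}_\varphi*\mathrm{IG}_{\varphi'}=\mathrm{IG}_{\varphi+\varphi'}$, and $A$ has law $\mathrm{IG}_1$.

Consider the solution wired at generation $n$. Put $\varphi_x=1$ for $|x|=n$. For $|x|<n$, put $\varphi_x=g_x\Phi_x$, where $\Phi_x$ is the sum of $\varphi$ over the children of $x$. We claim that, given $\varphi_x$, the variable $v_x$ has law $\mathrm{IG}_{\varphi_x}$.

This holds on generation $n$. Suppose that it holds for the children of $x$, and drop the index $x$. Given $\Phi$, the pair $(A,B)$ has density proportional to
$$(AB)^{-3/2}\exp\Big(-\frac W2\big(A+A^{-1}+B+\Phi^2/B\big)\Big).$$
Substitute $A=g+v$ and $B=1/g-1/(g+v)$. The Jacobian is $g^{-2}$, and
$$AB=v/g,\qquad A+A^{-1}+B+\Phi^2/B=v+(g\Phi)^2/v+g+g^{-1}+g\Phi^2.$$
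So, given $(g,\Phi)$, the variable $v$ has law $\mathrm{IG}_{g\Phi}$. This proves the claim.

Since $\varphi_\phi=\sum_{|x|=n}\rho_x$, we obtain $\mathbf E\sum_{|x|=n}\rho_x=\mathbf Ev_\phi\ge\mathbf Ev_\phi^0>0$. By (2.4), $1/\rho_x$ is the second coordinate of $\Pi_x(A_x,1)$. The wired matrix $\Pi_x$ dominates $\Pi_x^0$ entry by entry. Therefore $\mathbf Ev_\phi^0\le\mathbf E\,h_n((A,1))\le Ch_{n-1}(\mathbf 1)$, by (2.6) and (4.3). $\square$

#### 4.2.2 Comparison with the solution at the edge

Let $z=-\lambda$ be insulating, and put $\tau:=\lambda^{1/10}$. From now on, constants do not depend on $\lambda$.

**Lemma 4.2.** *If $\lambda$ is small enough, then with probability at least $1-\lambda^8$,*
$$\tau\le v_\phi^0\le1/\tau\qquad\text{and}\qquad v_\phi^0/2\le v_\phi\le v_\phi^0+\lambda^7 .$$

*Proof.* Choose $p\ge1$ such that $m\,\mathbf E(1+A\Sigma^0)^{-p}\le e^{-2}$, and let $n:=\lceil40p\log(1/\lambda)\rceil$. Let $\mathcal E$ be the event that $A_x$ and $v^0_x$ lie in $[\tau,1/\tau]$ for all $|x|\le n+1$. The number of these vertices is polynomial in $1/\lambda$, so $\mathbf P(\mathcal E^c)=o(\lambda^9)$. We work on $\mathcal E$.

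*An intermediate solution.* Let $\tilde v$ solve (2.2) at $z=-\lambda$, with $\tilde v_x=v_x^0$ on generation $n$. We show by induction towards the root that
$$(1-\sqrt\lambda)\,v_x^0\le\tilde v_x\le v_x^0 .\tag{4.4}$$
If this holds for the children of $x$, then $(1-\epsilon)B_x^0\le\tilde\Gamma_x\le B_x^0$, where $\epsilon:=\sqrt\lambda+\lambda/\tau$. The upper bound in (4.4) follows by monotonicity. For the lower bound, (2.2) and $A_xB_x^0\ge\tau^2$ give
$$\frac{\tilde v_x}{v_x^0}\ge1-\frac{\epsilon}{1+(1-\epsilon)A_xB_x^0}\ge1-\sqrt\lambda .$$
The last inequality holds because $\lambda/\tau\le\sqrt\lambda\,\tau^2/2$. We also get $\tilde g_x\le g_x^0/(1-\epsilon)$. Hence $\tilde\rho_x\le2\rho_x^0$ on generation $n$.

*Decay of $\rho^0$.* At $z=0$ we have $g_y^2=(v_y/B_y)(1+A_yB_y)^{-1}$. Multiplying along the path to $x$, and using $v_y^0\le B^0_{\overleftarrow y}$ and $\Sigma_y^0\le B^0_{\overleftarrow y}$, we get
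$$(\rho_x^0)^2\le\frac{v_\phi^0}{v_x^0}\prod_{\phi<y\le x}(1+A_{\overleftarrow y}\Sigma_y^0)^{-1}.$$
The factors in the product are independent. By Markov's inequality and the choice of $p$, with probability at least $1-e^{-n}$ the product is at most $e^{-n/p}\le\lambda^{40}$ for all $|x|=n$. In that case $\tilde\rho_x(1+v_x^0)\le4\tau^{-2}\lambda^{20}$ on generation $n$.

*The true solution.* By (2.2), $v_y-\tilde v_y=g_y\tilde g_y(B_y-\tilde B_y)$. Therefore
$$v_\phi-\tilde v_\phi=\sum_{|x|=n}\rho_x\tilde\rho_x(v_x-v_x^0).$$
Let $\mathcal G_x$ be the event that $x$ and its children have marks in $[\tau,1/\tau]$. Put $Z:=\sum_{|x|=n}\mathbf 1_{\mathcal G_x}\|\Pi_x\hat v_x\|^{-1}$. By (2.5),
$$|v_\phi-\tilde v_\phi|\le4\tau^{-2}\lambda^{20}\,Z\,\sqrt{1+v_\phi^2}.$$
Part 2 of Lemma A.2, together with (2.6), Proposition 2.2 and Corollary 3.3, gives $\mathbf EZ\le C\lambda^{-2}(1+n)$. So $Z\le\lambda^{-12}$ with probability at least $1-\lambda^9$. Since $0\le\tilde v_\phi\le1/\tau$, we then have $|v_\phi-\tilde v_\phi|\le\lambda^7$. Combining this with (4.4) proves the lemma. $\square$

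#### 4.2.3 End of the proof

Let $h:=\sum_{1\le n\le\lambda^{-3}}h_n$. By (4.3) and Lemma 4.1,
$$c\,\frac{h(\mathbf 1)}{\|u\|}\le h(u)\le C\,\frac{h(\mathbf 1)}{\|u\|},\qquad m\,\mathbf E\,h(M^0u)\ge h(u)-h_1(u)\ge(1-C\lambda^3)\,h(u).\tag{4.5}$$

Build $M$ and $M^0$ from the same mark $A$ and the same $m-1$ sibling subtrees. Call the step *good* if $A\in[\tau,1/\tau]$ and each sibling satisfies the conclusion of Lemma 4.2. A step is bad with probability at most $m\lambda^8$. Since $\|M^0u\|\ge\|u\|/\|M^0\|$, the Cauchy-Schwarz inequality and (4.5) give
$$m\,\mathbf E[h(M^0u);\ \text{bad}]\le C\lambda^4h(u).$$

On a good step, $S:=\Sigma-\lambda$ satisfies $0\le S\le\Sigma^0-\lambda/2$. In particular $M$ has non-negative entries. Consider the cone $\mathcal K:=\{u:0\le u_1\le u_2/\tau\}$, and take $u=(y,1)\in\mathcal K$. Then
$$Mu=\big(A(y+S),\ y+S+A^{-1}\big)\in\mathcal K .$$
Moreover $y+\Sigma^0+A^{-1}\le(m+1)/\tau$. Hence $Mu\le(1-c\lambda\tau)M^0u$ in both coordinates. As $h$ is decreasing and homogeneous of degree $-1$, for small $\lambda$ and all non-zero $u\in\mathcal K$ we get
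$$m\,\mathbf E[h(Mu);\ \text{good}]\ge(1+c\lambda^{11/10})(1-C\lambda^3)\,h(u)\ge(1+\lambda^2)\,h(u).$$

Iterate this from $u=\mathbf 1$. A matrix with non-negative entries satisfies $\|\Pi\mathbf 1\|\ge c\|\Pi\|$. By (4.5) we conclude that $m^j\,\mathbf E\|\Pi_j\|^{-1}\ge c(1+\lambda^2)^j$ for all $j$. This contradicts (2.7), so $-\lambda$ cannot be insulating when $\lambda$ is small. $\square$

### 4.3 Fractional moments: proof of Proposition 2.5

Let $\operatorname{Im}z=\eta>0$ and $|z-z_*|\le1/2$. Put $\alpha(z):=\mathbf E|v_\phi|^s$ and $\beta(z):=\mathbf E(\operatorname{Im}v_\phi)^s$. Both are finite. By (2.1) and (2.2),
$$\mathbf E|\Gamma_\phi|^s\le C(\alpha+|z-z_*|^s),\qquad \mathbf E(\operatorname{Im}\Gamma_\phi)^s\le C(\beta+\eta^s).\tag{4.6}$$

**Step 1: a priori bounds.** Fix $n$, and fix $q\in(2s,1)$. A *modified solution* is obtained by replacing $v_x$ by $0$ at some vertices of generation $n$, chosen according to the shape of the tree, and recomputing the earlier generations. For any modified solution,
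$$\mathbf E|v_\phi|^q\le C,\qquad\qquad \mathbf E\sum_{|x|\le n}|\rho_x|^q\,(1+A_x^{q/2})\le C_n.\tag{4.7}$$
The second bound holds even if the modification depends on $x$.

To see this, condition on the shape of the tree, and integrate along the path from the root to $x$.

- In (R), integrate $|g_y|^q=|A_y^{-1}+\Gamma_y|^{-q}$ over $A_y$. This gives at most $C$, because $1/A$ has a bounded density.
- In (B), let $y'$ be the child of $y$ on the path, and let $N_y$ be the number of children of $y$. Integrate $|g_y|^q(1+A_{y'}^{q/2})$ over the marks of these children. By Lemma A.1 this gives at most $CN_y^2$. The sum over paths has finite mean, because $\mathbf E[N^3]<\infty$.

In both cases, the later factors do not depend on the marks just integrated. The bound on $v_\phi$ uses only the first integration.

**Step 2: two inequalities.** Fix a vertex $x$ of generation $n$, and freeze the other values on that generation. As a function of the value $y$ at $x$, the value at the root is a Möbius map, whose matrix $\Pi$ has determinant $1$. Write its second row as $(r,1)/\rho$, so that $\rho$ is $\rho_x$ computed with $y=0$. Then
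$$\Pi(y)-\Pi(0)=\frac{\rho^2y}{1+ry},\qquad\qquad \rho_x=\frac{\rho}{1+ry}.\tag{4.8}$$
The pair $(\rho,r)$ is independent of $(A_x,\Gamma_x)$.

Set the values on generation $n$ to zero one at a time, and let $v^\circ$ be the solution with all of them zero. Apply the first formula of (4.8) at each step. Then use subadditivity of $t\mapsto t^s$, Lemma A.4 and (4.6). This gives
$$\alpha\le C_0\,\Theta'\,(\alpha+|z-z_*|^s)+\mathbf E|v_\phi^\circ|^s .$$
Similarly, the second formula of (4.8), with (2.4), (4.7) and Lemma A.4, gives
$$\beta\le C_0\,\Theta''\,(\beta+\eta^s)+C_n\eta^s .$$
Here $C_0$ does not depend on $n$. Each of $\Theta'$ and $\Theta''$ has the form $\mathbf E\sum_{|x|=n}|\rho_x|^{2s}$, where $\rho_x$ is computed in a modified solution.

Suppose that $z\to z_*$ and $\alpha(z)\to0$. Then $k_y^2\to A_y^d$ in probability for $|y|<n$, in all these solutions. By the uniform integrability given by (4.7), $\Theta'$ and $\Theta''$ tend to $(m\mathbf E[A^{ds}])^n$. Choose $n$ so that $C_0(m\mathbf E[A^{ds}])^n<1/2$. There is then $\varepsilon_0>0$ such that, whenever $|z-z_*|\le\varepsilon_0$ and $\alpha(z)\le\varepsilon_0$,
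$$\alpha(z)\le|z-z_*|^s+2\,\mathbf E|v_\phi^\circ|^s,\qquad\qquad\beta(z)\le C\eta^s .\tag{4.9}$$

**Step 3: continuity.** As $z\to z_*$, we have $v_\phi^\circ\to0$ almost surely. By (4.7), $\mathbf E|v_\phi^\circ|^s\to0$ as well. So there is $\varepsilon\le\varepsilon_0$ such that the first right-hand side in (4.9) is less than $\varepsilon_0$ on the half-disc $\{|z-z_*|<\varepsilon,\ \operatorname{Im}z>0\}$. Thus $\alpha$ never takes the value $\varepsilon_0$ there. The half-disc is connected and $\alpha$ is continuous. It therefore suffices to find one of its points with $\alpha<\varepsilon_0$.

The function $\alpha$ extends continuously to real $z>z_*$, and for such $z$ we have $v_x\ge0$. In (B), this is because $g_x\le1$ is the expectation of $z^{-T}$, where $T$ is the hitting time of $\overleftarrow x$ from $x$. In (R), it follows from
$$\langle u,H_xu\rangle=A_x^{-1}u(x)^2+\sum_{y>x}\big(A_y^{1/2}u(\overleftarrow y)-A_y^{-1/2}u(y)\big)^2,$$
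which gives $g_x\le A_x$.

The recursions now yield $v_\phi\le A_\phi^d\,(B_\phi+2(z-z_*))$. Hence $\alpha\le m\mathbf E[A^{ds}]\,\alpha+C(z-z_*)^s$, and so $\alpha(z)\to0$ as $z\downarrow z_*$. Consequently $\alpha<\varepsilon_0$ on the whole half-disc, and the bound on $\beta$ in (4.9) holds there. $\square$

## A Appendix

### A.1 From Green functions to the spectrum: proof of Proposition 2.1

**Location of the spectrum.** In (B), by (1.4), the tree almost surely contains arbitrarily deep finite subtrees on which $\Lambda_x$ is arbitrarily close to $1$. On such subtrees, the truncated functions $e^{i\vartheta|x|}$ are approximate eigenfunctions with eigenvalue $\cos\vartheta$. In (R), use subtrees on which $A_x$ is close to $m^{-1/2}$, and the functions $m^{-|x|/2}e^{i\vartheta|x|}$. They give the eigenvalue $2\sqrt m(1-\cos\vartheta)$. So $I_*$ lies in the spectrum.

**Spectral measures at the roots.** Consider the Green function at the root of the full operator, or of a restriction $P_x$ or $-H_x$. It is a positive multiple of $1/(F+uw)$, where $F$ is Herglotz and $u>0$ has a conditional density given $F$:

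- In (B), $F=B_x/\Lambda_x$ and $u=1/\Lambda_x$. We have $w(z)=z$ for $P_x$, and $w(z)=z-1/z$ for $P$.
- In (R), $F=z+B_x$ and $w=1$. We have $u=1/A_x$ for $H_x$, and $u=2\gamma/W$ for $H$.

Let $\sigma_u$ be the measure representing the Herglotz function $-1/(F+uw)$. For $0<u_1<u_2$,
$$\int_{u_1}^{u_2}\frac{du}{F+uw}=\frac{\log(F+u_2w)-\log(F+u_1w)}{w}.$$
Near a compact subset of $I$, the function $1/w$ is bounded and has imaginary part $O(\eta)$. The two logarithms have bounded imaginary parts, and real parts $O(\log(1/\eta))$. So the imaginary part of the integral stays bounded as $\eta\downarrow0$. Hence $\int_{u_1}^{u_2}\sigma_u\,du$ is absolutely continuous on $I$. In particular, almost surely $\sigma_u$ does not charge a Lebesgue null set that depends only on $F$.

We use three classical facts (see [SW]):

- The density of $\sigma_u$ is $\pi^{-1}\operatorname{Im}(-1/(F+uw))$ at $z+i0$.
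- Its singular part is carried by the points where $(F+uw)(z+i0)=0$.
- Such a point is an atom if $\eta^{-1}\operatorname{Im}F(z+i\eta)$ stays bounded. This ratio is monotone in $\eta$.

In part 1, Fubini's theorem shows that $0<\operatorname{Im}F(z+i0)<\infty$ outside a null set of $z\in I$. So $\sigma_u$ is absolutely continuous on $I$, with positive density. In part 2, $\operatorname{Im}F(z+i\eta)=O(\eta)$ outside a null set. So $\sigma_u$ is purely atomic on $I$.

**The whole space.** Let $\xi$ be a vector whose spectral measure is carried by $I$, and is singular (in part 1) or continuous (in part 2). This measure and the spectral measure at $\phi$ are mutually singular. Therefore $\xi$ vanishes at $\phi$, and so does its image under every resolvent.

On $\xi$, the resolvent thus coincides with that of the operator obtained by deleting $\phi$. The spectral measure of $\xi$ is then the sum of those of its restrictions to the remaining components. The restriction to $\{\overleftarrow\phi\}$ vanishes, because $0\notin I$. The restriction to each $\mathbb T_x$ with $|x|=1$ has the same property as $\xi$. By induction on the generation, $\xi=0$. $\square$

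### A.2 Estimates on densities

**Lemma A.1.** *In model (B), let $A_1,\dots,A_j$ be independent copies of $A$, and let $\gamma_1,\dots,\gamma_j$ and $\zeta\ne0$ be complex numbers. Then, for all $r>0$,*
$$\mathbf P\Big(\Big|\sum_iA_i\gamma_i-\zeta\Big|\le r\Big)\le Cj^2r/|\zeta| .$$
*The same holds if the law of $A_1$ is weighted by $A_1^t$, with $0\le t\le1$.*

**Lemma A.2.** *Let $z$ be insulating. The following bounds hold with $C$ independent of $z$.*

1. *In (B), $v_\phi$ has density at most $C/(|y|(1+|y|))$.*
2. *In (R), let $z=-\lambda$ with $\lambda$ small, and $\tau=\lambda^{1/10}$. On the event $\mathcal G_\phi$ that $\phi$ and its children have marks in $[\tau,1/\tau]$, the variable $v_\phi$ has density at most $C\lambda^{-2}/(1+y^2)$.*

**Lemma A.3.** *If $z$ is insulating, the law of $v_\phi$ dominates $c(z)\,\mathcal C$ for some $c(z)>0$.*

**Lemma A.4.** *Let $0<s<\frac1{2d}$. Fix $\Gamma$ in the upper half-plane and $r\in\mathbb C$. Let $v$ be the function of $(A,\Gamma)$ in (2.1) or (2.2). Then, with $C$ independent of $\Gamma$ and $r$,*
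$$\mathbf E\Big|\frac v{1+rv}\Big|^s\le C|\Gamma|^s,\qquad\qquad \mathbf E\Big(\frac{\operatorname{Im}v}{|1+rv|^2}\Big)^s\le C(\operatorname{Im}\Gamma)^s .$$

### A.3 Proofs of Lemmas A.1–A.4

We drop the index $\phi$.

*Proof of Lemma A.1.* We may assume $r\le|\zeta|/2$. On the event in question, some $i$ has $A_i|\gamma_i|\ge|\zeta|/(2j)$. Given the other marks, $A_i$ must lie in an interval of length $2r/|\gamma_i|$. At the relevant points, $f(a)\le C/a\le2Cj|\gamma_i|/|\zeta|$. Multiply these two bounds and sum over $i$. We used only that $af(a)$ is bounded, and this remains true after weighting. $\square$

*Proof of Lemma A.2.* **Part 1.** Lemma A.1 with $\zeta=-z$ gives $\mathbf P(|\Gamma|>t)\le C/t$. Since $v=A\Gamma$ and $\Gamma\ne0$, (1.3) shows that the density of $v$ at $y$ is at most
$$\frac C{|y|}\,\mathbf E\min\big(1,|\Gamma/y|^{1+\delta}\big)\le\frac C{|y|}\min\Big(1,\frac1{|y|}\Big).$$

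**Part 2.** Put $w=A\Gamma$, so that $v=Aw/(1+w)$. We have
$$\frac{\partial\log|v|}{\partial\log A}=\frac{2+w}{1+w},\qquad\frac{\partial\log|v|}{\partial\log|\Gamma|}=\frac1{1+w},\qquad\frac{\partial v}{\partial\Gamma}=g^2 .$$

On $\{w\notin[-3,-3/2]\}$, the first derivative has modulus at least $1/2$, and there are at most three monotone branches. Since $\log A$ has a bounded density, $v$ has density at most $C/|y|$ on this event. The event contains $\{v<0\}$. Also, $B=y<0$ forces some summand to be at most $y/m$. Conditioning on the other summands shows that $B$ has density at most $C/|y|$ on the negative half-line.

On $\{w\in[-3,-3/2],\ A\le1/\tau\}$ we have $\Gamma\le-\tau$. So $B=\Gamma+\lambda$ is negative and comparable to $\Gamma$, and $\log|\Gamma|$ has a bounded density there. The second derivative has modulus at least $1/2$. Conditioning on $A$ again gives the bound $C/|y|$.

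Thus $v$ has density at most $C/|y|$ on $\{A\le1/\tau\}$. By considering the summand of largest modulus, the same bound holds for $B$ on the event that all the children have marks at most $1/\tau$. We now work on $\mathcal G_\phi$ and distinguish three ranges.

- For $\lambda^2\le|y|\le\lambda^{-2}$, the bound $C/|y|$ suffices.
- If $|v|<\lambda^2$, then $g=A-v\ge\tau/2$ and $|\Gamma|=|v|/(Ag)\le\lambda/2$, so $B\ge\lambda/2$. Conditioning on $A$ and using the third derivative, the density is at most $C\lambda^{-1}\tau^{-2}$.
- If $|v|>\lambda^{-2}$, then $|g|\ge|v|/2$ and $\Gamma=1/g-1/A\le-\tau/2$, so $|B|\ge\tau/4$. In the same way, the density is at most $C\tau^{-1}y^{-2}$. $\square$

*Proof of Lemma A.3.* It suffices to show that $v$ has density at least $c/y^2$ for all large $|y|$. Indeed, the sum of two independent copies of $v$ then has a law which dominates $c\,\mathcal C$. This property is preserved by adding a bounded variable and by applying a bounded matrix $L(A)$.

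**Model (R).** Write $z=-\lambda$. If $\Gamma\ge0$ almost surely, then $v\le A$. But then $\Gamma=B-\lambda<0$ whenever all the children have marks less than $\lambda/m$, which is a contradiction. So with positive probability $\Gamma$ lies in a compact subset of $(-\infty,0)$. Given such a $\Gamma$, the variable $X=A^{-1}+\Gamma$ has a density bounded below near $0$. Since $v=(X-\Gamma)^{-1}-X^{-1}$, the required tails follow.

**Model (B).** Put $X=z+B$, so that $v=A(z-1/X)$. Let $O$ be the open set of points near which the law of $X$ dominates a positive multiple of Lebesgue measure. It is enough to show that $0\in O$. The set $O$ is not empty, because $B$ is a sum of at least two independent absolutely continuous variables.

Let $\Lambda=a_1+\dots+a_j$, where the $a_i>0$ are in the support of $A$ and $\mathbf P(N=j)>0$. We have $X=z+\sum_iA_i(z-1/X_i)$, where the $X_i$ are independent copies of $X$. Therefore the map
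$$\mathcal R(y):=z+\Lambda(z-1/y)$$
sends $O\setminus\{0\}$ into $O$. Its normalised trace is $z(\Lambda^{1/2}+\Lambda^{-1/2})$.

By (1.4), and because $A$ has a density, every neighbourhood of $1$ contains uncountably many such $\Lambda$. Since $0<z<1$, we can choose one for which $\mathcal R$ is conjugate to an irrational rotation. The backward orbit of $0$ is then dense, so there is a least $j'\ge0$ with $\mathcal R^{-j'}(0)\in O$. The invariance of $O$ forces $j'=0$. $\square$

*Proof of Lemma A.4.* In both models,
$$\frac v{1+rv}=\frac{A^d\,\Gamma}{Q(A)},\qquad\qquad\frac{\operatorname{Im}v}{|1+rv|^2}=\frac{A^d\operatorname{Im}\Gamma}{|Q(A)|^2}.$$
Here $Q(A)=1+r\Gamma A$ in (B), and $Q(A)=1+\Gamma A+r\Gamma A^2$ in (R). So $Q$ is a product of $d$ factors of the form $1+\zeta A$. By Hölder's inequality, it suffices to bound $\mathbf E[A^{ds}|1+\zeta A|^{-t}]$ uniformly in $\zeta\in\mathbb C$, for $t\le2ds<1$.

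The event $\{|1+\zeta A|\ge1/2\}$ contributes at most $2\mathbf E[A^{ds}]$. On its complement, $|\zeta|A\in[1/2,3/2]$. Since $a^{1+ds}f(a)$ is bounded, this part contributes at most $C\int_{1/2}^{3/2}|1-a|^{-t}\,da/a$, which is finite. $\square$
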